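\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Liouville theorem for master equations with indefinite nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Guo that
\[
(\partial_t-\Delta)^s u(x,t)=x_1u^p(x,t)\quad\text{in }\R^n\times\R
\]
has no positive bounded solution when $0<s<1$ and $p>1$. The gradient bound for the heat kernel lets the moving plane advance by steps of a fixed length, so that no regularity theory and no limiting argument are needed. Non-existence then follows by touching the solution from below with a bump function.

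A separate short argument covers all $p\le1$. It removes the monotonicity assumption previously made for $0<p<1$, and so the theorem holds for every real $p$.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof that the master equation
\begin{equation}\label{eq}
(\partial_t-\Delta)^s u(x,t)=x_1u^p(x,t)\quad\text{in }\R^n\times\R
\end{equation}
has no positive bounded solution. Throughout, $n\ge1$, $0<s<1$, and
\begin{equation}\label{def}
(\partial_t-\Delta)^s u(x,t)=c_s\int_{-\infty}^t\int_{\R^n}
\frac{u(x,t)-u(y,\tau)}{(t-\tau)^{1+s}}\,G_{t-\tau}(x-y)\,dy\,d\tau ,
\end{equation}
where $c_s=1/|\Gamma(-s)|$ and $G_r(y)=(4\pi r)^{-n/2}e^{-|y|^2/4r}$ is the heat kernel. As in \cite{CG}, a bounded \emph{classical solution} is a bounded function that lies in the parabolic H\"older space $C^{2s+\epsilon,s+\epsilon}_{x,t,\mathrm{loc}}(\R^n\times\R)$ for some $\epsilon>0$ and satisfies \eqref{eq} at every point. No behavior at infinity is prescribed.

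\subsection{Background on indefinite nonlinearities}

\subsubsection{Local elliptic equations}

The equation $-\Delta u=x_1u^p$ appears when solutions of $-\Delta u=a(x)u^p$ are rescaled around a point where $a$ changes sign. A Liouville theorem for it therefore leads to a priori bounds. Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} proved one for $1<p<\frac{n+2}{n-1}$. Lin \cite{Lin} treated the critical exponent, and Du and Li \cite{DL} treated bounded solutions for all $p>1$.

\subsubsection{Nonlocal elliptic equations}

For $(-\Delta)^su=x_1u^p$, Chen and Zhu \cite{CZ} excluded positive bounded solutions when $s\ge\frac12$, by the extension method. The full range $0<s<1$ is due to Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and to Chen, Li and Zhu \cite{CLZ}. The latter paper uses the direct method of moving planes of Chen, Li and Li \cite{CLL}.

\subsubsection{Local and nonlocal parabolic equations}

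Pol\'a\v{c}ik and Quittner \cite{PQ} obtained the corresponding theorem for $\partial_t-\Delta$, and Chen, Wu and Wang \cite{CWW} obtained it for $\partial_t+(-\Delta)^s$. Equation \eqref{eq} was studied by Chen and Guo \cite{CG}, whose work is the closest to this one. They proved non-existence for $p>1$ and for $p<0$, and for $0<p<1$ under the assumption that $u$ increases in $x_1$.

Their moving plane argument has since been adapted by Lu and Yu \cite{LY}, Wang and Wu \cite{WW} and Niu \cite{Niu}. In all four papers the passage through the limiting plane rests on the uniform continuity of $u$. In \cite{CG} this is taken from the regularity theory of Stinga and Torrea \cite{ST}, while in \cite{WW,Niu} it is a hypothesis.

\subsection{The non-locality of the master operator}

The operator \eqref{def} involves the whole past of $u$ and does not split into a time part and a space part. It is, however, built from a single family of averages. Write $z=(x,t)$, $L=(\partial_t-\Delta)^s$ and
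\[
H_rg(x,t)=\int_{\R^n}G_r(x-y)\,g(y,t-r)\,dy,\qquad r>0 .
\]
The substitution $r=t-\tau$ turns \eqref{def} into the known formula (see \cite{ST})
\begin{equation}\label{semi}
Lg(z)=c_s\int_0^\infty\bigl(g(z)-H_rg(z)\bigr)\frac{dr}{r^{1+s}} .
\end{equation}
For bounded $g$, each average $H_rg$ is Lipschitz in $x$, however rough $g$ may be. We shall always compare $g$ with these averages, and so we never need a modulus of continuity for $g$ itself.

\subsection{Main results and ideas}

\noindent\textbf{(i) The case $p>1$.} The following are Theorems 1.1 and 1.2 of \cite{CG}.

\begin{theorem}\label{thm1}
Let $p>1$. Every positive bounded classical solution of \eqref{eq} is strictly increasing in $x_1$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p>1$. Then \eqref{eq} has no positive bounded classical solution.
\end{theorem}

\noindent\textbf{(ii) The case $p\le1$.} The next statement contains Theorems 1.4 and 1.5 of \cite{CG}, which concern $p<0$ and monotone solutions for $0<p<1$. To our knowledge it is new for $0<p\le1$.

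\begin{theorem}\label{thm3}
Let $p\le1$. Then \eqref{eq} has no positive bounded classical solution.
\end{theorem}

\begin{remark}
The H\"older hypothesis serves only to give \eqref{eq} a meaning. The proofs apply to every positive bounded continuous $u$ for which the integral \eqref{semi} converges absolutely at each point and \eqref{eq} holds.
\end{remark}

Several ingredients come from earlier work. The plan of first proving monotonicity and then finding a contradiction for large $x_1$ goes back at least to \cite{DL,PQ}. Folding the kernel across the plane is the basic device of \cite{CLL}. From \cite{CG} we take the use of a cut-off to make an extremum attained (see also \cite{MGZ}), the use of the term produced by the strict increase of the weight $x_1$, and, for $p\le1$, the comparison with a function that grows in time. The proof is simpler than that of \cite{CG} in two respects.

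(a) Suppose that $u$ lies below its reflection in one plane. Then so does $H_ru$, and $H_ru$ is Lipschitz. After the plane is moved by $h$, the same inequality for $H_ru$ can therefore fail by at most $2h\sup u/\sqrt r$. Inserting this bound in \eqref{semi} shows that the plane can be moved by a definite amount. This observation is the new point. It replaces the regularity theory, the limiting plane, the sequences of planes and extremal points, and the rescaled cut-offs.

(b) Once $u$ is monotone, a standard touching argument with the same cut-off proves Theorem \ref{thm2} in a few lines. It replaces the eigenfunction of $(-\Delta)^s$, the unbounded sub-solution and the comparison principle in cylinders.

\medskip
Section \ref{s2} contains three elementary properties of $H_r$ and a maximum principle. Theorem \ref{thm1} is proved in Section \ref{s3}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{s4}. None of the cited papers is used in the proofs.

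\section{Preliminaries}\label{s2}

Call a function $g$ on $\R^n\times\R$ \emph{admissible} if it is bounded and continuous and the integral \eqref{semi} converges absolutely at every point. Bounded classical solutions are admissible. Indeed, H\"older continuity and boundedness give, for each $z=(x,t)$, an exponent $\gamma\in(2s,2)$ and a constant $C$ with
\[
|2u(x,t)-u(x+y,t-r)-u(x-y,t-r)|\le C(|y|+\sqrt r)^\gamma .
\]
Since $G_r$ is even, $|u(z)-H_ru(z)|\le C'\min\{r^{\gamma/2},1\}$.

For $\lambda\in\R$ put
\[
\Sigma_\lambda=\{(x,t):x_1<\lambda\},\qquad
x^\lambda=(2\lambda-x_1,x_2,\dots,x_n),\qquad
g_\lambda(x,t)=g(x^\lambda,t).
\]
The operators $H_r$ and $L$ commute with these reflections and with translations. Also, $H_r$ preserves order and fixes constants. We fix $\eta\in C_c^\infty(\R^n\times\R)$, supported in $Q=\overline{B_1(0)}\times[-1,1]$, with $0\le\eta\le1$ and $\eta(0,0)=1$, and we set
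\[
\kappa=c_s\int_0^\infty\min\{r,1\}\,\frac{dr}{r^{1+s}}<\infty .
\]

\begin{lemma}\label{heat}
Let $g$ be bounded and measurable, and let $r>0$.
\begin{itemize}
\item[\rm(i)] $|\partial_{x_1}H_rg|\le\sup|g|/\sqrt r$.
\item[\rm(ii)] If $g\le0$ and $g+g_\lambda\le0$ in $\Sigma_\lambda$, then $H_rg\le0$ in $\Sigma_\lambda$.
\item[\rm(iii)] $|\eta-H_r\eta|\le C_\eta\min\{r,1\}$, where $C_\eta=1+\sup|(\partial_t-\Delta)\eta|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) holds because $\|\partial_{1}G_r\|_{L^1}=1/\sqrt{\pi r}$. For (ii), write $H_rg(x,t)$ as
\[
\int_{y_1<\lambda}\Bigl\{\bigl[G_r(x-y)-G_r(x-y^\lambda)\bigr]\,g+G_r(x-y^\lambda)\,(g+g_\lambda)\Bigr\}\,dy,
\]
with $g$ and $g_\lambda$ evaluated at $(y,t-r)$. The square bracket is nonnegative when $x_1<\lambda$. Finally, (iii) follows from $\partial_rH_r\eta=H_r(\Delta-\partial_t)\eta$ and $0\le\eta\le1$.
\end{proof}

The next lemma is a quantitative maximum principle for antisymmetric functions. Let $c_0=c_s/(4s\cdot16^s)$.

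\begin{lemma}\label{max}
Let $w$ be admissible, with $w_\lambda=-w$ and $m=\sup_{\Sigma_\lambda}w>0$. For every $\delta>0$ there is a point $z=(x,t)\in\Sigma_\lambda$ such that $w(z)\ge m/2$ and
\begin{equation}\label{lower}
Lw(z)\ge c_0\,m\,\rho^{-2s}-\delta
\end{equation}
for each $\rho>0$ that satisfies
\begin{equation}\label{rho}
H_rw(z)\le \frac{m\rho}{\sqrt r}\quad\text{for all }r>0 .
\end{equation}
The distance $\rho=\lambda-x_1$ always satisfies \eqref{rho}.
\end{lemma}

\begin{proof}
Let $\varepsilon=\min\{m/2,\ \delta/(\kappa C_\eta)\}$. Choose $z_*\in\Sigma_\lambda$ with $w(z_*)>m-\varepsilon$, and put $v=w+\varepsilon\eta(\cdot-z_*)$. Then $v(z_*)>m$, while $v\le m$ in $\overline{\Sigma_\lambda}$ outside a compact set. Hence $v$ attains its maximum $\mu>m$ over $\overline{\Sigma_\lambda}$ at some point $z$. We have $w(z)\ge\mu-\varepsilon>m/2$, and so $z\in\Sigma_\lambda$, because $w=0$ on $\partial\Sigma_\lambda$.

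Since $v+v_\lambda\le2\varepsilon<2\mu$, Lemma \ref{heat}(ii) applies to $v-\mu$ and gives $H_rv(z)\le v(z)$. By Lemma \ref{heat}(iii),
\[
w(z)-H_rw(z)\ge-\varepsilon C_\eta\min\{r,1\}\quad\text{for all }r>0 .
\]
If \eqref{rho} holds, we also have
\[
w(z)-H_rw(z)\ge \frac m2-\frac m4=\frac m4\quad\text{for }r\ge16\rho^2 .
\]
Using the first bound in \eqref{semi} for $r<16\rho^2$, and the second for $r\ge16\rho^2$, we get \eqref{lower}.

For the last assertion, let $\sigma(x,t)=m\operatorname{sgn}(\lambda-x_1)$. Lemma \ref{heat}(ii), applied to $w-\sigma$, gives $H_rw\le H_r\sigma$ in $\Sigma_\lambda$. As $H_r\sigma$ vanishes on $\partial\Sigma_\lambda$, Lemma \ref{heat}(i) gives $H_r\sigma\le m(\lambda-x_1)/\sqrt r$ in $\Sigma_\lambda$.
\end{proof}

\section{Monotonicity of solutions}\label{s3}

Let $p>1$, let $u$ be a positive bounded solution of \eqref{eq}, and let $M=\sup u$. For a given $\lambda$, write
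\[
w=u-u_\lambda,\qquad m=\sup_{\Sigma_\lambda}w,\qquad d=\lambda-x_1 .
\]
The first coordinates of $x$ and $x^\lambda$ are $\lambda-d$ and $\lambda+d$, so \eqref{eq} gives
\begin{equation}\label{id}
Lw=\lambda\,(u^p-u_\lambda^p)-d\,(u^p+u_\lambda^p).
\end{equation}
With $\lambda_+=\max\{\lambda,0\}$, the mean value theorem then yields
\begin{equation}\label{ineq}
Lw+d\,u^p\le p\lambda_+u^{p-1}w\quad\text{at the points of $\Sigma_\lambda$ where }w>0 .
\end{equation}
Call $\lambda$ \emph{good} if $u\le u_\lambda$ in $\Sigma_\lambda$, that is, if $m\le0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Step 1 shows that every $\lambda\le0$ is good, and Step 2 that every $\lambda>0$ is good. Step 3 makes the inequality strict; it is not needed for Theorem \ref{thm2}.

\medskip
\emph{Step 1.} Suppose that $\lambda\le0$ and $m>0$. For any $\delta>0$, Lemma \ref{max} with $\rho=d$, together with \eqref{ineq}, gives a point at which
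\[
c_0\,m\,d^{-2s}+d\,(m/2)^p\le\delta .
\]
Whether $d\le1$ or $d\ge1$, the left side is at least $\min\{c_0m,(m/2)^p\}$. This is a contradiction for small $\delta$.

\medskip
\emph{Step 2.} Fix $\Lambda>0$. Suppose that $0\le\nu<\lambda\le\Lambda$, where $\nu$ is good and $\lambda$ is not. We show that $h=\lambda-\nu$ is at least a constant $h_0>0$ that depends only on $s,p,M,\Lambda$.

The main observation is that
\begin{equation}\label{key}
H_rw\le\frac{2Mh}{\sqrt r}\quad\text{in }\Sigma_\lambda,\ \text{for all }r>0 .
\end{equation}
To see this, let $U=H_ru$, so that $H_rw(x,t)=U(x,t)-U(x^\lambda,t)$. If $x_1<\nu$, then $U(x,t)\le U(x^\nu,t)$ by Lemma \ref{heat}(ii) applied to $u-u_\nu$, and $|x^\nu-x^\lambda|=2h$. If $\nu\le x_1<\lambda$, then $|x-x^\lambda|\le2h$. In both cases Lemma \ref{heat}(i) gives \eqref{key}.

Now let $z$ be the point given by Lemma \ref{max} for $\delta=\frac12c_0m\,(2Mh/m)^{-2s}$. By \eqref{key} and the last assertion of that lemma, \eqref{rho} holds with
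\[
\rho=\min\{d,\ 2Mh/m\}.
\]
Since $\delta\le\frac12c_0m\rho^{-2s}$, inequalities \eqref{lower} and \eqref{ineq} give, at $z$,
\begin{equation}\label{both}
\tfrac12c_0\,m\,\rho^{-2s}+d\,u^p\le p\Lambda\,u^{p-1}w .
\end{equation}
Both terms on the left are positive, and $w\le\min\{m,u\}$. The second term gives $du\le p\Lambda w$, and hence
\[
\rho\le d\le p\Lambda,\qquad \rho^2u\le\frac{2Mh}{m}\,du\le2p\Lambda Mh .
\]
With $\theta=\min\{s,p-1\}>0$, the first term of \eqref{both} now gives
\[
\frac{c_0}{2p\Lambda}\le\rho^{2s}u^{p-1}\le(2p\Lambda Mh)^\theta\,(p\Lambda)^{2s-2\theta}M^{p-1-\theta}.
\]
This is the required bound $h\ge h_0$.

Divide $[0,\Lambda]$ into finitely many intervals shorter than $h_0$. Since $0$ is good, all their endpoints are good, by induction. In particular $\Lambda$ is good, and $\Lambda>0$ was arbitrary.

\medskip
\emph{Step 3.} We now know that $w\le0$ in $\Sigma_\lambda$ for every $\lambda$. If $w(z)=0$ at some $z\in\Sigma_\lambda$, then $Lw(z)\ge0$ by Lemma \ref{heat}(ii) and \eqref{semi}, whereas \eqref{id} gives $Lw(z)=-2du^p<0$. Thus $u<u_\lambda$ in $\Sigma_\lambda$. Given $a<b$, the choice $\lambda=(a+b)/2$ shows that $u(a,x_2,\dots,x_n,t)<u(b,x_2,\dots,x_n,t)$.
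\end{proof}

\section{Non-existence of solutions}\label{s4}

In both proofs we suppose that $u$ is a positive bounded solution of \eqref{eq}, with $M=\sup u$, and we find points far to the right at which $Lu$ is too small. Let $e_1=(1,0,\dots,0)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
For $R>1$ let $v(x,t)=u(x,t)-M\eta(x-Re_1,t)$. This function is positive outside $Q+(Re_1,0)$, and $v(Re_1,0)\le0$. It therefore attains its global minimum at a point $z\in Q+(Re_1,0)$, and $Lv(z)\le0$ by \eqref{semi}. Theorem \ref{thm1} gives $u(z)\ge\min_Qu>0$. By \eqref{eq} and Lemma \ref{heat}(iii),
\[
(R-1)\bigl(\min_Qu\bigr)^p\le Lu(z)\le M\sup|L\eta|\le M\kappa C_\eta .
\]
This is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $R>2$ and $D=Re_1+(-\frac\pi2,\frac\pi2)^n$. Define $\phi(x)=\cos(x_1-R)\cos x_2\cdots\cos x_n$ in $D$, and $\phi=0$ elsewhere. Then
\begin{equation}\label{phi}
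G_r*\phi\ge e^{-nr}\phi\quad\text{for all }r>0
\end{equation}
by the classical maximum principle. Indeed, both sides solve the heat equation in $D\times(0,\infty)$ with initial value $\phi$, the left side is positive, and the right side vanishes outside $D$.

The function $b(t)=\max_{x\in\overline D}\phi(x)/u(x,t)$ is continuous and at least $1/M$, so $e^tb(t)\to\infty$ as $t\to\infty$. For large $T$, the maximum of $e^tb(t)$ over $[0,T]$ is therefore attained at some $t_0>1$. It follows that
\[
u(y,t_0-r)\ge\frac{\phi(y)}{b(t_0-r)}\ge e^{-r}\frac{\phi(y)}{b(t_0)}
\quad\text{for }y\in\R^n,\ 0<r\le1 .
\]
Choose $z=(x,t_0)$, with $x\in D$, such that $u(z)=\phi(x)/b(t_0)$. By \eqref{phi}, $H_ru(z)\ge e^{-(n+1)r}u(z)$ for $0<r\le1$. Since $H_ru\ge0$ for every $r$, we obtain
\[
u(z)-H_ru(z)\le(n+1)\min\{r,1\}\,u(z)\quad\text{for all }r>0 .
\]
Now \eqref{eq}, \eqref{semi} and $p\le1$ give
\[
(R-2)M^{p-1}u(z)\le x_1u^p(z)=Lu(z)\le(n+1)\kappa\,u(z).
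\]
As $u(z)>0$, this is false for large $R$.
\end{proof}

\end{document}
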